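\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MR}{M\mathbb{R}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}

\title[Quadruple points in arbitrary codimension]
{Quadruple Points of Immersions and Regular Homotopies in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:M\to\R^{4k}$ be a generic immersion of a closed $3k$-manifold,
orientable or not. Freedman showed that for $k=1$ the number of quadruple
points of $f$ can be odd. We show that it can be odd only if $k$ is a power
of 2, and we construct immersions $M^6\to\R^8$ and $M^{12}\to\R^{16}$ for which
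it is odd. For even $k$ this number is
$$\tfrac14\, e^3[M] \bmod 2,$$
where $e$ is the twisted normal Euler class. Among spin manifolds an odd number
occurs only for $k=1$. We deduce that for $r=12,20,28,\dots$ the number of
isolated $r$-fold points is even in every codimension, and that Nowik's
quadruple point invariant of regular homotopies exists in every codimension.
Whether $k=8,16,\dots$ occur is left open.
\end{abstract}

\maketitle

\section{Introduction}\label{INT}

A generic immersion $f$ of a closed manifold of dimension $(r-1)k$ into
$\R^{rk}$ has finitely many $r$-fold points. Denote their number mod 2 by
$\theta_r(f)$. The basic question is for which $r$ and $k$ one can have
$\theta_r(f)=1$. For double points every codimension $k$ occurs, as Whitney's
spheres show. The same holds for triple points, by taking products of Boy's
surface. For quadruple points, Freedman [F] showed that $k=1$ occurs.

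Quadruple points also arise in regular homotopies of surfaces in $\R^3$.
Max and Banchoff [MB] proved that every sphere eversion has one. Nowik showed in
[N1] that their number mod 2 depends only on the initial and final immersions.
In [N2] he computed this number $Q(i,i\circ h)$ for an immersion $i$ and a
diffeomorphism $h$ of an orientable surface. Such a regular homotopy traces out
an immersion of the mapping torus of $h$ in $\R^4$, so his formula is an
evaluation of $\theta_4$ for $k=1$.

Here we study $\theta_4$ for all $k$. We prove that $\theta_4(f)=1$ forces $k$
to be a power of 2, that it forces $k=1$ if the manifold is spin, and that
$k=2$ and $k=4$ do occur (Theorem \ref{main}). Thus 4 is the first multiplicity
for which the answer depends on the codimension. The restriction on $k$
settles all the multiplicities $r=12,20,28,\dots$ in all codimensions
(Theorem \ref{high}). We also extend Nowik's invariant to all codimensions and
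express $Q(i,i\circ h)$ as a characteristic number of the mapping torus
(Theorem \ref{reg}). Our answer for quadruple points is incomplete in one
respect: we do not decide whether the codimensions $8,16,32,\dots$ occur.

Earlier work has mostly concerned codimension one or triple points. In
codimension one, after Banchoff [Ba], Freedman [F] and Koschorke [K], the
problem was solved for all $r$, in terms of the Hopf and Kervaire invariants, by
Eccles [E1], [E2] and Lannes [L2]. Triple points of orientable manifolds in
higher codimension are studied in [EM]. Herbert's formula [H] counts multiple
points in the source manifold. It gives $\theta_r$ for odd $r$, and it gives
$\theta_4=\frac14e^3[M]$ when $M$ is oriented and $k$ is even. For a
non-orientable manifold, or odd $k$, it is a formula mod 2 and says nothing
about $\theta_4$.

Our tool is the self-intersection manifold $B$, the zero set of a normal vector
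field. It is stably complex, and for even $k$ the invariant $\theta_4$ is
determined by its top normal Chern number mod 8. The 2-divisibility of that
number was studied by Rees and Thomas [RT], and in terms of generators of the
bordism ring by Benoist [Be], whose point of view we follow. The additional
information we use is that the normal bundle of $B$ is a complexification, so
that $B$ comes from Real bordism.

Section \ref{A} collects the known results that we need. In Section \ref{B} we
obtain the formula for $\theta_4$ from the double point manifold, and dispose of
odd $k$. In Section \ref{C} we analyze the complex bordism class of $B$. The
main result is proved in Section \ref{D}, where the examples are constructed
from vector bundles over framed manifolds. Regular homotopies are treated in
Section \ref{E}.

\section{Intersections and Bordism}\label{A}

Manifolds are smooth and need not be connected or orientable. An immersion is
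\emph{generic} if it is self-transverse. For an immersion $M\to\R^n$ with normal
bundle $\nu$ of rank $k$, the orientation of $\R^n$ identifies the orientation
local systems of $\nu$ and of $M$. We write $\Z^w$ for this local system and
$e=e(\nu)\in H^k(M;\Z^w)$ for the twisted Euler class. It reduces to $w_k(\nu)$
mod 2. If $k$ is odd then $2e=0$, and if $k$ is even then
$e^2=p_{k/2}(\nu)$ rationally. If $\dim M=3k$ then $e^3[M]$ is an integer.

The zero set $Z$ of a section $s$ of a vector bundle is \emph{clean} if it is a
union of disjoint submanifolds with $TZ=\ker ds$. The bundle
$F=\operatorname{coker}ds$ over $Z$ is then the \emph{excess bundle}. We use the
clean intersection formula in the following form; see [Q] and [H].

\begin{prop}\label{clean}
If $Z$ is compact and clean, then the zero set of a small transverse
perturbation of $s$ is homologous to $e(F)\cap[Z]$. This holds mod 2. It also
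holds with twisted integer coefficients, with signs that depend only on the
dimensions.
\end{prop}

The first part of the next statement is due to Mahowald [Mah] and Lannes [L1];
see also [SS]. The second part is due to Massey [Mas].

\begin{prop}\label{mah}
Let $N$ be a closed manifold of dimension $n>0$, with stable normal
Stiefel--Whitney classes $\bar w_i$.
\begin{enumerate}
\item If $n$ is even and $N\to\R^{2n}$ is a generic immersion with normal bundle
$\mu$ and $d$ double points, then
$$e(\mu)[N]\equiv 2d+2\,\bar w_1\bar w_{n-1}[N] \pmod 4 .$$
\item $\bar w_n=0$, and $\bar w_{n-1}=0$ unless $n$ is a power of 2.
\end{enumerate}
\end{prop}

Let $MO(k)$ be the Thom space of the universal bundle over $BO(k)$, and let $U$
be its twisted Thom class. The class $U^4$ is untwisted. For even $k$ the zero
section pulls it back to $p_{k/2}^2$ in rational cohomology. By Wells [W] we
have:

\begin{prop}\label{wells}
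Every element of the stable homotopy group $\pi^s_{4k}MO(k)$ is the
Pontryagin--Thom class of a generic immersion of a closed $3k$-manifold $M$ in
$\R^{4k}$. The value of $U^4$ on this element is $\pm e^3[M]$.
\end{prop}

Chern numbers will always be those of the stable \emph{normal} bundle. Let $s_i$
be the $i$th power sum of the Chern roots, and let $s_{i,j}$ be the monomial
symmetric function of type $(i,j)$. For $i\ne j$ we have
$s_{i,j}=s_is_j-s_{i+j}$. Call $i\ge1$ \emph{special} if $i+1$ is a power of 2.
The following may be found in [St].

\begin{prop}\label{mu}
$MU_*\otimes\Z_{(2)}=\Z_{(2)}[x_1,x_2,\dots]$, where $x_i$ has real dimension
$2i$.
\begin{enumerate}
\item $s_i[x_i]$ is twice a unit if $i$ is special, and is a unit otherwise.
The number $s_i$ vanishes on all other monomials.
\item $s_{i,j}[x_ix_j]=s_i[x_i]\,s_j[x_j]$. The number $s_{i,j}$ vanishes on all
monomials other than $x_ix_j$ and $x_{i+j}$.
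\end{enumerate}
\end{prop}

Finally let $\MR$ be the Real bordism spectrum, that is, $MU$ with the action of
$C_2$ by complex conjugation. Let $\sigma$ be the sign representation and
$\rho=1+\sigma$. A Real vector bundle $V$ of complex rank $k$ has a Thom class,
which is an equivariant map $\mathrm{Th}(V)\to\Sigma^{k\rho}\MR$.

\begin{prop}\label{real}
If $q\equiv2\bmod4$, then the image of the forgetful map
$$\pi^{C_2}_{p\rho+q(2-2\sigma)}\MR\longrightarrow MU_{2p}\otimes\Z_{(2)}$$
lies in the ideal $(2,x_1)$.
\end{prop}

\begin{proof}
This is read off from the computation of Araki and Hu--Kriz [HK]; see also the
appendix of [GM]. For a suitable choice of generators, the 2-local
$RO(C_2)$-graded homotopy fixed point spectral sequence of $\MR$ has
$$E_2=\Z_{(2)}[\bar x_1,\bar x_2,\dots][a,u^{\pm1}]/(2a),$$
with $|\bar x_i|=i\rho$, $|u|=2-2\sigma$ and $|a|=-\sigma$. The classes $a$ and
$\bar x_i$ are permanent cycles. The first two nonzero differentials are
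determined by $d_3u=\bar x_1a^3$ and $d_7u^2=\bar x_3a^7$.

If $z$ is in the image, then $\bar zu^q$ is a permanent cycle. Now
$d_7(\bar zu^q)=\bar z\bar x_3a^7u^{q-2}$, and the part of $E_7$ in filtration 7
is $a^7\cdot\Z/2[\bar x_2,\bar x_3,\dots][u^{\pm2}]$. Hence $z\in(2,x_1)$.
\end{proof}

\section{A Formula for the Number of Quadruple Points}\label{B}

In this section and the next, $f:M\to\R^{4k}$ is a generic immersion of a closed
$3k$-manifold, $\nu$ is its normal bundle, and $w_i=w_i(\nu)$. Let
$$\tD=\{(x,y)\in M\times M:\ x\neq y,\ f(x)=f(y)\}.$$
This is a closed $2k$-manifold. Let $\pi:\tD\to D$ be its quotient by the
interchange of $x$ and $y$, and let $t\in H^1(D;\Z/2)$ be the class of this
double covering. Write $\nu_1,\nu_2$ for the pull-backs of $\nu$ to $\tD$ by the
two projections. The map $f$ induces an immersion $g:D\to\R^{4k}$, whose normal
bundle $\mu$ satisfies $\pi^*\mu=\nu_1\oplus\nu_2$.

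We also need the closed $k$-manifold $T\subseteq M\times D$ of all
$(x,\{y,z\})$ with $x,y,z$ distinct and $f(x)=f(y)=f(z)$. We embed $\tD$ in
$M\times D$ by $(x,y)\mapsto(x,\{x,y\})$.

\begin{lemma}\label{dp}
The following hold.
\begin{enumerate}
\item $(\alpha\times\beta)[\tD]=\alpha\beta w_k[M]$ for
$\alpha,\beta\in H^*(M;\Z/2)$.
\item $2\,e(\mu)[D]=\pm e^3[M]$.
\item $\alpha[T]=\big(\alpha\, w_k(\nu_1)\big)[\tD]$ for
$\alpha\in H^k(M\times D;\Z/2)$.
\item $\alpha^2w_k[M]=0$ for $\alpha\in H^k(M;\Z/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto f(x)-f(y)$ on $M\times M$ vanishes transversally along
$\tD$. Its only other zeros form the diagonal, which is clean with excess bundle
$\nu$. This map is homotopic to a nonzero constant. So by Proposition
\ref{clean}, $[\tD]$ equals, up to sign, the image of $e\cap[M]$ under the
diagonal. This gives (1). Pairing with $e\times e$ gives
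$e(\nu_1)e(\nu_2)[\tD]=\pm e^3[M]$, which is (2).

For (3) apply the same argument to $(x,d)\mapsto f(x)-g(d)$ on $M\times D$. This
map vanishes transversally along $T$, and cleanly along $\tD$ with excess bundle
$\nu_1$.

For (4), the restriction of $\alpha\times\alpha$ to $\tD$ is pulled back from
$D$, by Steenrod's external square construction. It therefore vanishes on the
mod 2 fundamental class of $\tD$, and we apply (1).
\end{proof}

The immersion $g$ is in general not generic, since three sheets of $D$ pass
through every triple point of $f$.

\begin{lemma}\label{pert}
A small generic perturbation of $g$ has $\theta_4(f)$ double points mod 2.
\end{lemma}

\begin{proof}
Let $X$ be the manifold of unordered pairs of distinct points of $D$, and let
$\lambda$ be the line bundle over $X$ associated with the covering by ordered
pairs. Then $g(d)-g(d')$ is a section of $\lambda\otimes\R^{4k}$. Its zero set is
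compact, since $g$ is an immersion. The double points of a perturbation of $g$
are the zeros of the correspondingly perturbed section.

There are two kinds of zeros $\{d,d'\}$. If $d$ and $d'$ are disjoint subsets of
$M$, the zero is transverse, and each quadruple point of $f$ gives three such
zeros. Otherwise $d=\{x,y\}$ and $d'=\{x,z\}$, and these zeros form a copy of
$T$. At such a point the tangent spaces of the two sheets of $D$ together span
$df(T_xM)$. So $T$ is clean, with excess bundle $\nu_x\otimes\lambda$. Moreover
$w_1(\lambda|_T)$ is the pull-back of $t$ by $(x,\{y,z\})\mapsto\{y,z\}$.

By Proposition \ref{clean}, the number of double points mod 2 is
$$\theta_4(f)+\sum_{i=0}^k (w_{k-i}\times t^i)[T].$$
Since $\pi^*t=0$, Lemma \ref{dp}(3) shows that the sum equals
$w_k(\nu_1)^2[\tD]$. By parts (1) and (4) of that lemma, this is $w_k^3[M]=0$.
\end{proof}

\begin{thm}\label{formula}
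If $k$ is odd and $k>1$, then $\theta_4(f)=0$. If $k$ is even, then $e^3[M]$ is
divisible by 4 and
$$\theta_4(f)=\tfrac14\,e^3[M]\bmod 2 .$$
\end{thm}

\begin{proof}
Put $\omega=w_1(\mu)w_{2k-1}(\mu)[D]$. By Proposition \ref{mah}(1), Lemma
\ref{dp}(2) and Lemma \ref{pert},
\begin{equation}\label{cong}
\tfrac12\,e^3[M]\equiv2\theta_4(f)+2\omega\pmod 4 .
\end{equation}
Suppose that $k>1$ is odd. Then $2e=0$, so $e^3[M]=0$. Also $\dim D=2k$ is not a
power of 2, so $\omega=0$ by Proposition \ref{mah}(2). Hence $\theta_4(f)=0$.

Suppose that $k$ is even. We have $w_1(\mu)=\pi_!w_1(\nu_1)+kt$, where $\pi_!$
is the transfer. This is checked on loops in $D$: interchanging two $k$-planes
contributes $(-1)^k$ to the determinant of the monodromy. As $k$ is even,
$$\omega=w_1(\nu_1)\,w_{2k-1}(\nu_1\oplus\nu_2)[\tD]
=(w_1w_k\times w_{k-1}+w_1w_{k-1}\times w_k)[\tD].$$
By Lemma \ref{dp}(1) both terms equal $w_1w_{k-1}w_k^2[M]$. So $\omega=0$, and
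(\ref{cong}) gives the result.
\end{proof}

\begin{remark}
For $k=1$, (\ref{cong}) says that $\theta_4(f)$ is the Euler characteristic mod
2 of the double point surface. This is known; see [AE, Proposition 4.2].
\end{remark}

\section{The Complex Bordism Class of the Self-intersection}\label{C}

Assume now that $k=2j$ is even. Let $B\subseteq M$ be the zero set of a generic
section of $\nu$. It has dimension $2k$, and the normal bundle of $f|_B$ is
$\nu\oplus\nu=\nu\otimes\C$. So $B$ defines a class $[B]\in MU_{2k}$. We write
the rational Chern roots of $\nu\otimes\C$ as $\pm z_1,\dots,\pm z_j$.

\begin{lemma}\label{propB}
The class $[B]$ has the following properties.
\begin{enumerate}
\item $c_k[B]=\pm e^3[M]$.
\item All Chern numbers of $B$ are even.
\item $s_i=0$ rationally for odd $i$, and $s_k[B]\equiv0\bmod4$.
\item If $k\equiv2\bmod4$, then $[B]\in(2,x_1)$.
\end{enumerate}
\end{lemma}

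\begin{proof}
(1) We have $c_k(\nu\otimes\C)=\pm e^2$, and $B$ is dual to $e$ in $M$.

(2) Mod 2 we have $c_i(\nu\otimes\C)=w_i^2$. So every Chern number of $B$
reduces to $\alpha^2[B]=\alpha^2w_k[M]$ for some $\alpha\in H^k(M;\Z/2)$. This
vanishes by Lemma \ref{dp}(4).

(3) The first statement is clear from the roots. Next, $s_k=2P$ with
$P=\sum_l z_l^{2j}$. The class $P$ is an integer polynomial in the elementary
symmetric functions of the $z_l^2$, which are $\pm c_2,\pm c_4,\dots$. So $P[B]$
is even by (2).

(4) Give $M$ the trivial involution. Then $\nu\otimes\C$ is a Real bundle with
real part $\nu$. Consider the equivariant stable map
$$S^{4k}\longrightarrow\mathrm{Th}(\nu)\longrightarrow\mathrm{Th}(\nu\otimes\C)
\longrightarrow\Sigma^{k\rho}\MR .$$
The first map is the Pontryagin--Thom map of $f$, between spectra with trivial
action. The second is the inclusion of the real part, and the third is the Real
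Thom class. If we forget the action and make the composite transverse to the
zero section, the preimage is $B$ with normal bundle $\nu\otimes\C$. So $[B]$ is
in the image of the forgetful map from degree
$$4k-k\rho=k\rho+k(2-2\sigma).$$
Now apply Proposition \ref{real} with $p=q=k$.
\end{proof}

\begin{thm}\label{power}
If $k$ is even and $\theta_4(f)=1$, then $k$ is a power of 2. If in addition
$k\geq4$, then $p_1(\nu)^{k/2}[B]\equiv2\bmod4$.
\end{thm}

\begin{proof}
For a stably complex manifold $N$ of dimension $2n$ put $\phi(N)=c_n[N]$. Then
$\phi$ is a ring homomorphism. It takes even values for $n>0$, since $c_n$
reduces to $\bar w_{2n}=0$. By Theorem \ref{formula} and Lemma \ref{propB}(1),
our hypothesis says that $\phi(B)\equiv4\bmod8$.

Expand $[B]$ in the generators, writing $i'=k-i$:
$$[B]=\gamma\,x_k+\sum_{1\le i\le i'}\gamma_i\,x_ix_{i'}
+(\text{monomials with at least three factors}).$$
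The last group of terms contributes a multiple of 8 to $\phi(B)$. Since $k$ is
even it is not special. So Proposition \ref{mu}(1) and Lemma \ref{propB}(3) give
\begin{equation}\label{gam}
\gamma\equiv0\pmod4,
\end{equation}
and $\gamma x_k$ also contributes a multiple of 8. Each $\phi(x_ix_{i'})$ is
divisible by 4, so some $\gamma_i$ must be odd. By Proposition \ref{mu}(2) and
(\ref{gam}),
\begin{equation}\label{two}
s_{i,i'}[B]\equiv\gamma_i\,s_i[x_i]\,s_{i'}[x_{i'}]\pmod4 .
\end{equation}
We consider the possibilities for $i$ in turn.

\emph{Neither $i$ nor $i'$ is special.} The left side of (\ref{two}) is even by
Lemma \ref{propB}(2), and $s_i[x_i]s_{i'}[x_{i'}]$ is a unit. So $\gamma_i$ is
even.

\emph{Exactly one of them is special.} Then $i$ and $i'$ are distinct, and both
are odd because their sum is even. By Lemma \ref{propB}(3),
$s_{i,i'}[B]=-s_k[B]\equiv0\bmod4$. Here $s_i[x_i]s_{i'}[x_{i'}]$ is twice a
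unit, so again $\gamma_i$ is even.

\emph{Both are special and $i>1$.} Then $i\equiv i'\equiv3\bmod4$, so
$k\equiv2\bmod4$. The monomial $x_ix_{i'}$ does not involve $x_1$, so $\gamma_i$
is even by Lemma \ref{propB}(4).

The only remaining possibility is that $\gamma_1$ is odd and $k-1$ is special.
Thus $k$ is a power of 2.

Suppose further that $k\ge4$. The number $s_1s_{k-1}=s_{1,k-1}+s_k$ vanishes on
$B$ by Lemma \ref{propB}(3). Evaluating it on the expansion of $[B]$ gives
$$0=\gamma\cdot s_1s_{k-1}[x_k]+\gamma_1\,s_1[x_1]\,s_{k-1}[x_{k-1}].$$
The last term is 4 times a unit, so $\gamma$ is not divisible by 8. With
(\ref{gam}) this gives $s_k[B]\equiv4\bmod8$, that is, $P[B]\equiv2\bmod4$ for
$P=\sum z_l^{2j}$. As $j$ is a power of 2, the difference $P-(\sum z_l^2)^j$ is
twice an integer polynomial in the Chern classes. By Lemma \ref{propB}(2) its
value on $B$ is divisible by 4. Since $\sum z_l^2=p_1(\nu)$, the proof is
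complete.
\end{proof}

\section{Immersions with an Odd Number of Quadruple Points}\label{D}

We can now state the main result.

\begin{thm}\label{main}
Let $f:M\to\R^{4k}$ be a generic immersion of a closed $3k$-manifold with an odd
number of quadruple points. Then $k$ is a power of 2, and if $M$ is spin then
$k=1$. Such immersions exist for $k=1$, $k=2$ and $k=4$.
\end{thm}

That $k$ is a power of 2 follows from Theorems \ref{formula} and \ref{power}.

Suppose that $M$ is spin, so that $\nu$ is spin. Then
$p_1(\nu)\equiv w_2^2=0\bmod2$. For $k\ge4$ the number $p_1(\nu)^{k/2}[B]$ is
therefore divisible by 4, contrary to Theorem \ref{power}. For $k=2$, the
4-manifold $B$ has normal bundle $\nu\oplus\nu$ with $\nu$ oriented. So $B$ is
spin and $p_1(TB)=-2e^2$. By Rokhlin's theorem $p_1(TB)[B]$ is divisible by 48.
Hence $e^3[M]$ is divisible by 24, contrary to Theorem \ref{formula}. (For $k=2$
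we used only that $M$ is orientable.)

It remains to construct the examples. For $k=1$ this was done in [F]. For the
other two we convert vector bundles over framed manifolds into immersions. The
device is the transfer for Grassmann bundles, which underlies the stable
splittings of $BO$ and $BU$ in [Sn].

For a real vector bundle $E$ write the rational total Pontryagin class as
$\prod_l(1+u_l)$. Let $\tau_j(E)$ be the $j$th elementary symmetric function of
the \emph{squares} $u_l^2$. It is a stable class of degree $8j$, and
$$\tau_1=p_1^2-2p_2,\qquad
\tau_2(E\oplus F)=\tau_2(E)+\tau_1(E)\tau_1(F)+\tau_2(F).$$

\begin{lemma}\label{transfer}
Let $k=2j$, let $W$ be a closed framed $4k$-manifold, and let $E$ be a real
vector bundle over $W$. Then there is a generic immersion of a closed
$3k$-manifold $M$ in $\R^{4k}$ with $e^3[M]=\pm\tau_j(E)[W]$.
\end{lemma}

\begin{proof}
Adding a trivial bundle, we may assume that $E$ has even rank $2n\ge k$. Let
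$G\to W$ be the bundle of $k$-planes in the fibers of $E$, and let $\gamma$ be
the tautological bundle over $G$. Consider the stable map
$$S^{4k}\longrightarrow W_+\overset{\mathrm{tr}}\longrightarrow G_+
\longrightarrow BO(k)_+\longrightarrow MO(k).$$
The first map is given by the framing and represents $[W]$. The second is the
Becker--Gottlieb transfer [BG]. The third classifies $\gamma$, and the last is
the zero section. The value of $U^4$ on the composite is
$\mathrm{tr}^*(p_j(\gamma)^2)[W]$. By Proposition \ref{wells} it suffices to
show that $\mathrm{tr}^*(p_j(\gamma)^2)=\tau_j(E)$ rationally.

By naturality we may check this over the classifying space of the maximal torus
of $O(2n)$. The torus acts on the Grassmannian of $2j$-planes in $\R^{2n}$ with
isolated fixed points, namely the sums of $j$ of the $n$ coordinate planes. Each
has index $+1$. So the transfer is the sum of the restrictions to these fixed
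points [BM]. At the fixed point given by the planes $l_1<\dots<l_j$, the class
$p_j(\gamma)^2$ restricts to $u_{l_1}^2\cdots u_{l_j}^2$. The sum of these is
$\tau_j(E)$.
\end{proof}

By Theorem \ref{formula}, the number $\tau_j(E)[W]$ is always divisible by 4,
and we need a pair $(W,E)$ for which it is not divisible by 8.

\subsection{The case $k=2$}
Let $W=S^8$ and let $E$ represent a generator of $\widetilde{KO}(S^8)$. Then
$p_1(E)=0$, and $p_2(E)[S^8]=\pm6$ by Bott periodicity. So
$\tau_1(E)[S^8]=\mp12$. Lemma \ref{transfer} gives a 6-manifold immersed in
$\R^8$ with an odd number of quadruple points.

\subsection{The case $k=4$}
Let $N$ be the Grassmannian of unoriented 2-planes in $\R^6$, and let $\eta$ be
its tautological bundle. Then $\dim N=8$ and
$TN\oplus(\eta\otimes\eta)\cong6\eta$. Both $w(\eta\otimes\eta)$ and $w(6\eta)$
equal $1+w_1(\eta)^2$ in degrees at most 2. Hence $N$ is spin.

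Exactly one 2-plane is orthogonal to four independent vectors of $\R^6$, and it
is a transverse zero of the corresponding section of $4\eta$. Hence
$w_2(\eta)^4[N]=1$. Since $p_1\equiv w_2^2\bmod2$, the integer $p_1(\eta)^2[N]$
is odd.

Embed $N$ in $\R^{16}$. The normal bundle $\xi$ is a spin bundle of rank 8. Let
$W$ be the sphere bundle of $\xi\oplus\R$. It is the boundary of a tubular
neighborhood of $N$ in $\R^{17}$, so it is a framed 16-manifold. Collapsing a
section gives a map $W\to\mathrm{Th}(\xi)$. Let $y\in H^8(W;\Z)$ be the
pull-back of the Thom class of $\xi$.

By [ABS] there is a class in $\widetilde{KO}(\mathrm{Th}(\xi))$ which restricts
to a generator of $\widetilde{KO}(S^8)$ on each fiber. Let $F$ be a vector bundle
over $W$ which represents its pull-back. Since $\mathrm{Th}(\xi)$ is
7-connected, we have $p_1(F)=0$ and $p_2(F)=\pm6y$. So $\tau_1(F)=\mp12y$.

Let $E$ be the pull-back of $\eta$ to $W$. It has rank 2, so
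$\tau_1(E)=p_1(\eta)^2$ and $\tau_2(E)=0$. Therefore
$$\tau_2(E\oplus F)[W]-\tau_2(F)[W]=\pm12\,p_1(\eta)^2[N]\equiv4\pmod8 .$$
So one of the two numbers on the left is not divisible by 8. Lemma
\ref{transfer} gives a 12-manifold immersed in $\R^{16}$ with an odd number of
quadruple points. Theorem \ref{main} is now proved.

\subsection{Higher multiplicities}
Since Theorem \ref{main} applies to all codimensions, it also controls other
multiplicities. The case $k=1$ of the following belongs to the results of Eccles
and Lannes mentioned in the introduction.

\begin{thm}\label{high}
Let $r=4m$ with $m$ odd and $m>1$. For every $k$, every generic immersion $f$ of
a closed $(r-1)k$-manifold $M$ in $\R^{rk}$ has an even number of $r$-fold
points.
\end{thm}

\begin{proof}
Let $Z\subseteq M$ be the zero set of a generic section of $(m-1)\nu$. Then
$f|_Z$ is a generic immersion of a $3mk$-manifold in $\R^{4mk}$. As $mk$ is not
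a power of 2, Theorem \ref{main} gives $\theta_4(f|_Z)=0$. We show that
$\theta_r(f)=\theta_4(f|_Z)$.

For a partition $\lambda$, let $\Delta_\lambda$ be the closed manifold of finite
subsets $S$ of a fiber of $f$, with points labelled by the parts of $\lambda$.
Write $\lambda_x$ for the label of $x\in S$. The manifold $\Delta_\lambda$ is
immersed in $\R^{rk}$ with normal bundle $\bigoplus_{x\in S}\nu_x$. Let
$$c_\lambda\in H_c^{k|\lambda|}(\R^{rk};\Z/2)$$
be the push-forward of the mod 2 Euler class of
$\bigoplus_{x\in S}(\lambda_x-1)\nu_x$. Then $c_{(1,\dots,1)}=\theta_r(f)$ when
there are $r$ parts, and $c_{(m,m,m,m)}=\theta_4(f|_Z)$.

The manifolds $\Delta_\lambda$ and $\Delta_{\lambda'}$ meet cleanly. At a pair
$(S,S')$ with the same image, the excess bundle is
$\bigoplus_{x\in S\cap S'}\nu_x$. Adding labels makes $S\cup S'$ a point of some
$\Delta_\kappa$. The excess bundle and the two bundles defining $c_\lambda$ and
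$c_{\lambda'}$ add up to the bundle defining $c_\kappa$. The pairs $(S,S')$
which give a fixed $\kappa$ form a covering of $\Delta_\kappa$. Its degree is the
coefficient of $\mathbf m_\kappa$ in $\mathbf m_\lambda\mathbf m_{\lambda'}$,
where $\mathbf m$ denotes monomial symmetric functions. By Proposition
\ref{clean}, the linear map $\mathbf m_\lambda\mapsto c_\lambda$ is therefore
multiplicative. The compactly supported cohomology of $\R^{rk}$ lies in the top
degree only, so this map kills all products of symmetric functions of positive
degree.

Modulo such products, the integral symmetric functions of degree $n$ form an
infinite cyclic group generated by the elementary function $\mathbf e_n$, and
the $n$th power sum is $(-1)^{n-1}n\,\mathbf e_n$. Apply this to the variables
themselves with $n=4m$, and to their $m$th powers with $n=4$. We get
$-4m\,\mathbf e_{4m}\equiv-4\,\mathbf m_{(m,m,m,m)}$, and so
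$\mathbf m_{(m,m,m,m)}\equiv m\,\mathbf e_{4m}$. Since $m$ is odd,
$\theta_4(f|_Z)=\theta_r(f)$.
\end{proof}

\section{Regular Homotopies in Higher Codimension}\label{E}

Let $N$ be a closed $(3k-1)$-manifold. A generic immersion $N\to\R^{4k-1}$ has
no quadruple points. A regular homotopy between generic immersions is called
generic if its track $N\times[0,1]\to\R^{4k-1}\times[0,1]$ is self-transverse.
It then has finitely many quadruple points.

Let $h:N\to N$ be a diffeomorphism with mapping torus $T_h$, and take a generic
regular homotopy from $i$ to $i\circ h$, stationary near its ends. Its track
closes up to a generic immersion
$$T_h\longrightarrow\R^{4k-1}\times S^1\subseteq\R^{4k},$$
whose quadruple points are those of the regular homotopy. Nowik treated $k=1$ in
[N1] and [N2]. For the other codimensions we have:

\begin{thm}\label{reg}
Let $k\geq2$, and let $i,i':N\to\R^{4k-1}$ be regularly homotopic generic
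immersions.
\begin{enumerate}
\item All generic regular homotopies from $i$ to $i'$ have the same number mod 2
of quadruple points. Denote it by $Q(i,i')$.
\item Suppose that $i'=i\circ h$. If $k$ is not a power of 2, then
$Q(i,i\circ h)=0$. If $k$ is a power of 2, then
$$Q(i,i\circ h)=\tfrac14\,e^3[T_h]\bmod2,$$
where $e$ is the twisted normal Euler class of the closed track of any regular
homotopy from $i$ to $i\circ h$.
\end{enumerate}
\end{thm}

\begin{proof}
Two regular homotopies with the same ends form a loop. So for (1) we must show
that $\theta_4=0$ for the resulting immersion of $N\times S^1$. For odd $k$ this
is Theorem \ref{formula}.

For even $k$, work in twisted rational cohomology and write
$e=e_0\times1+e_1\times\iota$, where $\iota$ generates $H^1(S^1)$. The class
$e^2=e_0^2\times1+2e_0e_1\times\iota$ is a Pontryagin class of the stable normal
bundle of $N\times S^1$, so it is pulled back from $N$. Hence $e_0e_1=0$. Also
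$e_0^3=0$ for dimension reasons. Thus $e^3=3e_0^2e_1\times\iota=0$, and Theorem
\ref{formula} gives $\theta_4=0$.

Part (2) now follows from Theorems \ref{main} and \ref{formula}, applied to
$T_h$.
\end{proof}

\begin{remark}
We do not know whether the examples for $k=2$ and $k=4$ can be chosen to be
mapping tori, that is, whether $Q(i,i\circ h)$ is ever nonzero in these
codimensions. By Theorem \ref{main} it vanishes whenever $k\ge2$ and $T_h$ is
spin.
\end{remark}

\begin{thebibliography}{ABS}

\bibitem[AE]{AE} M.A. Asadi-Golmankhaneh, P.J. Eccles: ``Double point
self-intersection surfaces of immersions.'' \emph{Geom. Topol.} 4 (2000)
149--170.

\bibitem[ABS]{ABS} M.F. Atiyah, R. Bott, A. Shapiro: ``Clifford modules.''
\emph{Topology} 3, Suppl. 1 (1964) 3--38.

\bibitem[Ba]{Ba} T.F. Banchoff: ``Triple points and surgery of immersed
surfaces.'' \emph{Proc. Amer. Math. Soc.} 46 (1974) 407--413.

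\bibitem[BG]{BG} J.C. Becker, D.H. Gottlieb: ``The transfer map and fiber
bundles.'' \emph{Topology} 14 (1975) 1--12.

\bibitem[Be]{Be} O. Benoist: ``On the subvarieties with nonsingular real loci of
a real algebraic variety.'' arXiv:2005.06424.

\bibitem[BM]{BM} G. Brumfiel, I. Madsen: ``Evaluation of the transfer and the
universal surgery classes.'' \emph{Invent. Math.} 32 (1976) 133--169.

\bibitem[E1]{E1} P.J. Eccles: ``Multiple points of codimension one immersions.''
\emph{Topology Symposium, Siegen 1979}, Lecture Notes in Math. 788, Springer
(1980).

\bibitem[E2]{E2} P.J. Eccles: ``Codimension one immersions and the Kervaire
invariant one problem.'' \emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981)
483--493.

\bibitem[EM]{EM} P.J. Eccles, W.P.R. Mitchell: ``Triple points of immersed
orientable $2n$-manifolds in $3n$-space.'' \emph{J. London Math. Soc.} (2) 39
(1989) 335--346.

\bibitem[F]{F} M.H. Freedman: ``Quadruple points of 3-manifolds in $S^4$.''
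\emph{Comment. Math. Helv.} 53 (1978) 385--394.

\bibitem[GM]{GM} J.P.C. Greenlees, L. Meier: ``Gorenstein duality for Real
spectra.'' \emph{Algebr. Geom. Topol.} 17 (2017) 3547--3619.

\bibitem[H]{H} R.J. Herbert: ``Multiple points of immersed manifolds.''
\emph{Mem. Amer. Math. Soc.} 34 (1981) No. 250.

\bibitem[HK]{HK} P. Hu, I. Kriz: ``Real-oriented homotopy theory and an analogue
of the Adams--Novikov spectral sequence.'' \emph{Topology} 40 (2001) 317--399.

\bibitem[K]{K} U. Koschorke: ``Multiple points of immersions, and the
Kahn--Priddy theorem.'' \emph{Math. Z.} 169 (1979) 223--236.

\bibitem[L1]{L1} J. Lannes: ``La conjecture des immersions.''
\emph{Ast\'erisque} 92--93 (1982) 331--346.

\bibitem[L2]{L2} J. Lannes: ``Sur les immersions de Boy.'' \emph{Algebraic
Topology, Aarhus 1982}, Lecture Notes in Math. 1051, Springer (1984).

\bibitem[Mah]{Mah} M. Mahowald: ``On the normal bundle of a manifold.''
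\emph{Pacific J. Math.} 14 (1964) 1335--1341.

\bibitem[Mas]{Mas} W.S. Massey: ``On the Stiefel--Whitney classes of a
manifold.'' \emph{Amer. J. Math.} 82 (1960) 92--102.

\bibitem[MB]{MB} N. Max, T. Banchoff: ``Every sphere eversion has a quadruple
point.'' \emph{Contributions to Analysis and Geometry}, Johns Hopkins University
Press (1981) 191--209.

\bibitem[N1]{N1} T. Nowik: ``Quadruple points of regular homotopies of surfaces
in 3-manifolds.'' \emph{Topology} 39 (2000) 1069--1088.

\bibitem[N2]{N2} T. Nowik: ``Subgroups of the mapping class group and quadruple
points of regular homotopies.'' arXiv:math/9909020.

\bibitem[Q]{Q} D. Quillen: ``Elementary proofs of some results of cobordism
theory using Steenrod operations.'' \emph{Adv. Math.} 7 (1971) 29--56.

\bibitem[RT]{RT} E. Rees, E. Thomas: ``On the divisibility of certain Chern
numbers.'' \emph{Quart. J. Math. Oxford} (2) 28 (1977) 389--401.

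\bibitem[SS]{SS} O. Saeki, K. Sakuma: ``Immersed $n$-manifolds in $\R^{2n}$ and
the double points of their generic projections into $\R^{2n-1}$.''
\emph{Trans. Amer. Math. Soc.} 348 (1996) 2585--2606.

\bibitem[Sn]{Sn} V.P. Snaith: ``Algebraic cobordism and $K$-theory.''
\emph{Mem. Amer. Math. Soc.} 21 (1979) No. 221.

\bibitem[St]{St} R.E. Stong: ``Notes on Cobordism Theory.'' Princeton University
Press, 1968.

\bibitem[W]{W} R. Wells: ``Cobordism groups of immersions.'' \emph{Topology} 5
(1966) 281--294.

\end{thebibliography}
\end{document}
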